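\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{claim}{Claim}[theorem]

\newcommand{\N}{\mathbb N}
\newcommand{\tup}[1]{\langle #1\rangle}
\newcommand{\lexp}{\times_{\mathrm{lex}}}

\begin{document}
\title{Exact Length Functions Beyond Well Orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
How many steps can a program take if its termination proof relies on a
given well quasi order?  Schmitz answered this question exactly for
ordinals below $\varepsilon_0$.  We extend his length function theorem,
still as an equality, to a family of well partial orders that contains
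these ordinals and all finite sums of powers of $\N$ with the product
ordering and the maximum norm.  This gives the exact length of
controlled bad sequences in Dickson's Lemma, for every dimension and
every control function.  The same method settles Higman's Lemma over
two letters.  For arbitrary finite products of ordinals, we enclose the
length between two Cicho\'n functions generated by the control function
itself, whose indices differ by less than $\omega^2$.

\smallskip\noindent\textsc{Keywords.} Cicho\'n hierarchy, Dickson's
Lemma, Higman's Lemma, length function theorem, Kruskal--Katona theorem,
well quasi order
\end{abstract}
\maketitle

\section{Introduction}

A termination proof by a well quasi order (wqo) turns each execution of
a program into a bad sequence.  When the elements of this sequence grow
at a controlled rate, its length is bounded, and a \emph{length function
theorem} says by how much.  Such theorems are available for Dickson's
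Lemma~\cite{mcaloon,ffss,aawqo,afs}, Higman's Lemma~\cite{ss11}, finite
sets of vectors~\cite{bala}, and nested multisets~\cite{bs26}, among
others.  They provide estimates, usually by a function of the Cicho\'n
hierarchy generated by some enlargement of the control function.

Two cases are known exactly.  Schmitz~\cite[Theorem~3.3]{schmitz},
building on~\cite{bcw}, proved that the length function of an ordinal
$\alpha<\varepsilon_0$ with control $g$ is the Cicho\'n function
$g_\alpha$.  Moreno Soc\'ias~\cite{moreno} used Macaulay's theorem to
show that the lexicographic strategy is optimal over $\N^d$ when vectors
are measured by the \emph{sum} of their entries; see also~\cite{lso}.
The length function theorems used in verification measure vectors by
their \emph{largest} entry.  For that norm the lexicographic strategy is
not optimal, already in dimension two~\cite[Remark~6.2]{ffss}, and to
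our knowledge no exact formula was known.

In this paper we carry Schmitz's equality from well orders over to well
partial orders.  We allow the coefficients of a Cantor normal form to be
vectors under the product ordering.  The length function of the
resulting orders is again a Cicho\'n function generated by $g$, for a
new explicit assignment of fundamental sequences.  Vectors of dimension
one give back the theorem for ordinals, and the single exponent $0$
gives Dickson's Lemma.

\subsubsection*{Contents}
Section~\ref{sec-prelim} fixes notation and introduces these
\emph{vector ordinals}.  Section~\ref{sec-exact} proves our main result,
Theorem~\ref{th-main}.  The proof finds one linearisation along which the
greedy strategy is optimal for all control functions.  It abstracts the
counting argument of Moreno Soc\'ias, replaces Macaulay's theorem by the
coloured Kruskal--Katona theorem of Frankl, F\"uredi, and
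Kalai~\cite{ffk}, and shows that the required extremal property survives
lexicographic products and suitable sums.  Section~\ref{sec-words}
obtains an exact formula for binary words (Theorem~\ref{th-words}) from
a theorem of Danh and Daykin~\cite{dd}.

Section~\ref{sec-products} turns to Cartesian products of arbitrary
ordinals, where an extremal linearisation need not exist.  Writing
$\alpha$ for the natural product of $\alpha_1,\dots,\alpha_d$, we show in
Theorem~\ref{th-prod} that, for strictly expansive $g$,
\[
  g_\alpha(x)\;\le\;L_{g,\alpha_1\times\dots\times\alpha_d}(x)\;\le\;
  g_{\alpha\oplus\omega\cdot(d-1)}(x)\;.
\]
For $d=1$ this is once more Schmitz's equality.  We also improve the
standard bound for $\N^d$ to $g_{\omega^d}(dx)$, and show that the
factor $d$ is optimal (Corollary~\ref{cor-dickson}).

\section{Well Quasi Orders and Ordinals}\label{sec-prelim}

\subsection{Controlled Bad Sequences}

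A sequence $a_0,a_1,\dots$ over a quasi order $\tup{A,\le}$ is
\emph{bad} if $a_i\not\le a_j$ whenever $i<j$, and $A$ is a \emph{wqo}
if all its bad sequences are finite.  An antisymmetric wqo is a
\emph{wpo}.  A \emph{linearisation} of a partial order is a linear order
containing it.  A \emph{norm} is a map $|.|\colon A\to\N$ whose
\emph{balls} $A_{\le n}=\{a\mid |a|\le n\}$ are finite.  We write $\#X$
for the cardinality of $X$, and $[0,n]$ for $\{0,\dots,n\}$.

Throughout, $g\colon\N\to\N$ is monotone and satisfies $g(x)\ge x$.  A
sequence is \emph{$(g,x)$-controlled} if $|a_i|\le g^i(x)$ for all $i$,
and $L_{g,A}(x)$ is the maximal length of such a bad sequence over $A$.
With $A/a=\{b\in A\mid a\not\le b\}$ and $\max\emptyset=0$, we have the
\emph{descent equation}~\cite{ss11}
\begin{equation}\label{eq-descent}
  L_{g,A}(x)=\max_{a\in A_{\le x}}\bigl(1+L_{g,A/a}(g(x))\bigr)\;.
\end{equation}
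Control from $x$ depends only on the numbers $\max(x,|a_i|)$.  We call
an order isomorphism that preserves $\max(x,|.|)$ an
\emph{$x$-isomorphism}; it preserves $L_{g,A}(x)$ and all the balls of
radius at least $x$.  A \emph{reflection} is a map $r\colon A\to B$ such
that $|r(a)|\le|a|$ and $r(a)\le r(a')$ implies $a\le a'$.  If there is
one, then $L_{g,A}\le L_{g,B}$.

The Cartesian product $A\times B$ is ordered componentwise.  In the
lexicographic product $A\lexp B$, we have $(a,b)\le(a',b')$ if $a<a'$,
or if $a=a'$ and $b\le b'$.  Both carry the norm $\max(|a|,|b|)$.  In
particular $\N^d$ has the product ordering and the maximum norm.  In the
\emph{disjoint sum} of $A_1,\dots,A_p$, different summands are
incomparable.  In their \emph{linear sum}, $A_i$ lies below $A_j$ for
$i<j$.  Both sums keep the norms of the summands.

\subsection{Hardy and Cicho\'n Hierarchies}

We identify an ordinal with the set of smaller ordinals.  If
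$\alpha=\omega^{\alpha_1}\cdot c_1+\dots+\omega^{\alpha_p}\cdot c_p
<\varepsilon_0$ with $\alpha_1>\dots>\alpha_p$ and $0<c_i<\omega$, its
norm is $N\alpha=\max_i\max(c_i,N\alpha_i)$.  Natural sum and natural
product are written $\oplus$ and $\otimes$.  The standard fundamental
sequences are
\[
  (\gamma+\omega^{\beta+1})(x)=\gamma+\omega^\beta\cdot(x+1)\;,\qquad
  (\gamma+\omega^\lambda)(x)=\gamma+\omega^{\lambda(x)}\;,
\]
where $\lambda$ is a limit.  Predecessors are given by
$P_x(\alpha+1)=\alpha$ and $P_x(\lambda)=P_x(\lambda(x))$.  The Hardy
functions $g^\alpha$ and the Cicho\'n functions $g_\alpha$ are defined
by $g^0(x)=x$, $g_0(x)=0$, and, for $\alpha>0$,
\[
  g^\alpha(x)=g^{P_x(\alpha)}(g(x))\;,\qquad
  g_\alpha(x)=1+g_{P_x(\alpha)}(g(x))\;.
\]

\begin{fact}[{\cite[Section~3.2 and Lemma~3.1]{schmitz}}]\label{fact-ord}
Let $\alpha<\varepsilon_0$.
\begin{enumerate}
\item If $\alpha>0$ and $N\alpha\le x$, then $P_x(\alpha)$ is the
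  largest $\beta<\alpha$ with $N\beta\le x$.
\item The functions $g_\alpha$ and $g^\alpha$ are monotone, and
  $g^\alpha(x)=g^{g_\alpha(x)}(x)$.
\item If $\beta\le\alpha$ and $N\beta\le x$, then
  $g_\beta(x)\le g_\alpha(x)$, and hence $g^\beta(x)\le g^\alpha(x)$.
\end{enumerate}
\end{fact}

The following identities are immediate by induction, on $\theta$ and on
$\beta>0$ respectively, provided that the sums $\gamma+\theta$ and
$\gamma+\omega^\beta$ are in Cantor normal form as written:
\begin{gather}
  g^{\gamma+\theta}(x)=g^\gamma(g^\theta(x))\;,\qquad
  g_{\gamma+\theta}(x)=g_\theta(x)+g_\gamma(g^\theta(x))\;,
  \label{eq-comp}\\
  g_{\gamma+\omega^\beta}(x)
   =g_{\gamma+\omega^{P_x(\beta)}\cdot(x+1)}(x)\;.\label{eq-step}
\end{gather}
The theorem we are going to extend states that
\begin{equation}\label{eq-schmitz}
  L_{g,\alpha}(x)=g_\alpha(x)\qquad
  \text{for all $\alpha<\varepsilon_0$ and $x\ge N\alpha$.}
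\end{equation}

\subsection{Vector Ordinals}

Fix any function $\delta\colon\varepsilon_0\to\N\setminus\{0\}$, which
assigns a dimension to each exponent.

\begin{definition}
A \emph{vector ordinal} is a formal sum
$a=\omega^{\xi_1}\cdot c_1+\dots+\omega^{\xi_p}\cdot c_p$ with
$\varepsilon_0>\xi_1>\dots>\xi_p$ and nonzero $c_i\in\N^{\delta(\xi_i)}$.
Its norm is $\max_i\max(|c_i|,N\xi_i)$.  We let $a<a'$ if, at the
largest exponent where their coefficients differ, the coefficient of $a$
is below that of $a'$ in the product ordering; missing coefficients are
zero.  We write $V_\beta$ for the set of vector ordinals whose exponents
are all below $\beta$.
\end{definition}

This is the multiset ordering of Dershowitz and Manna~\cite{dm} over the
pairs $(\xi,j)$ with $j<\delta(\xi)$, where $(\xi,j)<(\xi',j')$ if
$\xi<\xi'$.  It contains the multiset embedding order, so it is a wpo by
Higman's Lemma.

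If $\delta$ is constantly $1$, then $V_\beta$ is the ordinal
$\omega^\beta$ with its norm $N$.  At the other extreme,
$V_1=\N^{\delta(0)}$.  For finite $r$ we get the orders
$\N^{\delta(r-1)}\lexp\dots\lexp\N^{\delta(0)}$, which describe
lexicographic combinations of disjunctive termination arguments.  With
$\delta(0)=d$ and $\delta=1$ elsewhere, we get an ordinal rank whose
ties are broken in $\N^d$.

\begin{definition}
For $\beta<\varepsilon_0$ and $0\le k\le\delta(\beta)$, the
\emph{monomial} $[\beta,k]$ denotes the normed wpo $\N^k\lexp V_\beta$.
A \emph{type} is a formal sum $\tau=[\beta_1,k_1]+\dots+[\beta_p,k_p]$
in which the pairs $(\beta_i,k_i)$ are lexicographically
non-increasing.  We write $A_\tau$ for the disjoint sum of its
monomials.
\end{definition}

The types whose exponents are all $0$ describe, for $\delta(0)$ large
enough, the finite sums of powers of $\N$ studied in~\cite{ffss}.  They
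include the configuration spaces $Q\times\N^d$ of counter systems.

\section{Exact Lengths}\label{sec-exact}

A bad sequence forbids more and more elements of a growing ball.  To
make it long, one should forbid elements that have few others above them
in the larger balls to come.  We first make this precise, then solve the
resulting extremal problem for $A_\tau$, and finally compute the length
of the optimal sequence.

\subsection{Extremal Linearisations}

\begin{definition}
A \emph{window} $(P,Q)$ consists of a finite partial order
$\tup{Q,\le}$, a linearisation $\sqsubseteq$ of it, and a subset
$P\subseteq Q$ containing the $\sqsubseteq$-least element.  For
$0\le u\le\#P$, let $T_u$ be the set of the $u$ greatest elements of
$\tup{P,\sqsubseteq}$.  For $X\subseteq P$, put
\begin{align*}
  \nabla X&=\{b\in Q\setminus P\mid a\le b\text{ for some }a\in X\}\;,\\
  e(u)&=\#\{b\in Q\setminus P\mid a\sqsubseteq b
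         \text{ for some }a\in T_u\}\;.
\end{align*}
Extend $e$ to $\N$ by $e(u+\#P)=e(u)+e(\#P)$.  The window is
\emph{extremal} if $\#\nabla X\ge e(\#X)$ for all $X\subseteq P$.  It is
\emph{additive} if $e(u+u')\le e(u)+e(u')$ for all $u,u'\in\N$.
\end{definition}

The function $e$ is monotone, with $e(0)=0$ and
$e(\#P)=\#(Q\setminus P)$.  These notions are adapted from those of a
Macaulay poset and of additivity in the sense of Clements;
see~\cite[Chapter~8]{engel}.

\begin{proposition}\label{prop-transfer}
Let $\tup{A,\le}$ be a normed wpo with a linearisation $\sqsubseteq$.
If $(A_{\le n},A_{\le m})$ is an extremal window whenever
$x\le n\le m$, then
$L_{g,\tup{A,\le}}(x)=L_{g,\tup{A,\sqsubseteq}}(x)$.
\end{proposition}
\begin{proof}
A $\sqsubseteq$-descending sequence is bad for $\le$, which gives one
inequality.  Conversely, let $a_0,\dots,a_{\ell-1}$ be a
$(g,x)$-controlled bad sequence, and let $B_i$ be the ball of radius
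$g^i(x)$.  We construct $b_0\sqsupset\dots\sqsupset b_{\ell-1}$ with
$b_i\in B_i$, while maintaining $\#U'_i\le\#U_i$ for
\[
  U_i=\{c\in B_i\mid\exists j<i.\ a_j\le c\}\;,\qquad
  U'_i=\{c\in B_i\mid\exists j<i.\ b_j\sqsubseteq c\}\;.
\]
Both sets are empty for $i=0$.  Assume that the inequality holds for
some $i<\ell$.  Since $a_i\in B_i\setminus U_i$, the set
$B_i\setminus U'_i$ is not empty.  Let $b_i$ be its
$\sqsubseteq$-greatest element.  In the window $(B_i,B_{i+1})$ we have
$U'_i\cup\{b_i\}=T_u$ for $u=\#U'_i+1$, and $X=U_i\cup\{a_i\}$ has at
least $u$ elements.  Therefore
\[
  \#U_{i+1}\ge\#X+\#\nabla X\ge u+e(u)=\#U'_{i+1}\;.\qedhere
\]
\end{proof}

\subsection{Cubes}

The \emph{labels} of a vector $v=(v_0,\dots,v_{k-1})\in\N^k$ form the
set $S(v)=\{kv_j+j\mid 0\le j<k\}$.  Comparing labels amounts to
comparing the pairs $(v_j,j)$ lexicographically.  We define the
\emph{balanced order} by
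\[
  v\sqsubset w\quad\text{if the least element of $S(v)\mathbin\triangle
  S(w)$ belongs to $S(v)$.}
\]
This is the lexicographic order on the increasing enumerations of the
label sets.  It is thus a well order, and it linearises the product
ordering.  It is a mirror image of the cube order of Bollob\'as and
Leader~\cite{bl}.

Call a set of positive integers \emph{$k$-permissible} if its elements
are pairwise incongruent modulo $k$.  A set $F$ precedes $F'$ in
\emph{colex order} if $\max(F\mathbin\triangle F')\in F'$.  We use the
following form of the coloured Kruskal--Katona theorem.

\begin{fact}[Frankl, F\"uredi, and Kalai~\cite{ffk};
see also {\cite[Section~3]{frohmader}}]\label{fact-ffk}
Let $\mathcal F$ be a finite family of $k$-permissible $k$-sets, and let
$\mathcal C$ consist of the first $\#\mathcal F$ such sets in colex
order.  For each $i$, the number of $i$-sets contained in some member of
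$\mathcal F$ is at least the number contained in some member of
$\mathcal C$.
\end{fact}

\begin{lemma}\label{lem-cube}
For all $k$ and $n\le m$, the window $([0,n]^k,[0,m]^k)$ with the
balanced order is extremal and additive.
\end{lemma}
\begin{proof}
The case $k=0$ is trivial.  Write $(P,Q)$ for the window and $\pi_I$ for
the projection on a set $I$ of coordinates.  For $X\subseteq P$, let
\[
  f(X)=\sum_{I\subsetneq\{0,\dots,k-1\}}(m-n)^{k-\#I}\cdot\#\pi_I(X)\;.
\]

\begin{claim}\label{cl-count}
$\#\nabla X\ge f(X)$, with equality if $X$ is upward closed in $P$.
\end{claim}\noindent
Sort the vectors $w\in Q\setminus P$ according to
$I=\{j\mid w_j\le n\}$.  We have $w\in\nabla X$ exactly when
$\pi_I(w)\ge\pi_I(v)$ for some $v\in X$.  This holds if
$\pi_I(w)\in\pi_I(X)$, and only then if $X$ is upward closed.  Each
coordinate outside $I$ can take $m-n$ values.

\begin{claim}\label{cl-seg}
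$e(u)=f(T_u)$ for $0\le u\le\#P$.
\end{claim}\noindent
As $T_u$ is upward closed in $P$, it suffices to show that
$e(u)=\#\nabla T_u$, and here $\ge$ is clear.  Let $v\in T_u$ and
$v\sqsubseteq w$, and truncate $w$ to $w'_j=\min(w_j,n)$.  We show
$v\sqsubseteq w'$, which gives $w'\in T_u$ and $w'\le w$.

Suppose that $w'\sqsubset v$.  The least label in
$S(v)\mathbin\triangle S(w')$ is then $\ell=kw'_i+i$ for some $i$ with
$w'_i<v_i\le n$.  So $w_i=w'_i$ and $\ell\in S(w)\setminus S(v)$.  Any
label $kv_j+j<\ell$ satisfies $w'_j=v_j\le w'_i<n$, hence $w_j=v_j$.
Thus no label of $S(v)\setminus S(w)$ is below $\ell$, and
$w\sqsubset v$, a contradiction.

\begin{claim}\label{cl-min}
$f(X)\ge e(\#X)$.
\end{claim}\noindent
The map $v\mapsto\{k(n+1)-\ell\mid\ell\in S(v)\}$ is a bijection from
$P$ onto the $k$-permissible $k$-subsets of $\{1,\dots,k(n+1)\}$, which
form an initial segment of the colex order.  It turns $\sqsupset$ into
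the colex order, so it sends $T_u$ to the first $u$ sets.  The number of
$i$-sets contained in the image of some $v\in X$ is
$\sum_{\#I=i}\#\pi_I(X)$.  Fact~\ref{fact-ffk} therefore gives
$f(X)\ge f(T_{\#X})$, and we apply Claim~\ref{cl-seg}.

\medskip
Claims~\ref{cl-count} and~\ref{cl-min} show that the window is extremal.
For additivity, the way $e$ was extended lets us assume
$\#P\ge u\ge u'$, and we argue by induction on $u'$.  There is equality
if $u'=0$ or $u=\#P$.  Otherwise, observe that $f$ is invariant under
permuting the values $[0,n]$ in each coordinate separately, and that
these permutations act transitively on $P$.  So $T_{u'}$ has an image
$Y\not\subseteq T_u$ with $f(Y)=e(u')$.  Each map
$X\mapsto\#\pi_I(X)$ is submodular, whence
\begin{align*}
  e(u)+e(u')=f(T_u)+f(Y)&\ge f(T_u\cup Y)+f(T_u\cap Y)\\
  &\ge e(\#(T_u\cup Y))+e(\#(T_u\cap Y))\;.
\end{align*}
The last two arguments add up to $u+u'$, and $\#(T_u\cap Y)<u'$, so the
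induction hypothesis applies.
\end{proof}

For the sum of the hyperplane projections, inequalities of this last
kind appear in~\cite[Lemma~1]{lr}.

\subsection{Products and Sums}

The \emph{lexicographic product} of two windows is
$(P_1\times P_2,Q_1\times Q_2)$, with both $\le$ and $\sqsubseteq$ taken
lexicographically.

\begin{lemma}\label{lem-lex}
The lexicographic product of two extremal additive windows is extremal
and additive.
\end{lemma}
\begin{proof}
Let $e_1,e_2$ be the functions of the factors and $M=\#P_2$.  We first
check that
\begin{equation}\label{eq-lex}
  e(u)=e_2(u)+\#Q_2\cdot e_1(\lceil u/M\rceil)\;.
\end{equation}
Let $u=(r-1)M+t$ with $1\le r\le\#P_1$ and $1\le t\le M$, and let
$(a,b)$ be the least element of $T_u$.  Among the elements counted by
$e(u)$, there are $e_2(t)$ with first component $a$, there are
$(r-1)e_2(M)$ with another first component in $P_1$, and there are
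$\#Q_2\cdot e_1(r)$ with a first component outside $P_1$.  This proves
\eqref{eq-lex} for $u\le\#P_1\cdot M$.  Both sides grow by the same
amount when $\#P_1\cdot M$ is added to $u$, so \eqref{eq-lex} holds on
$\N$.  Additivity follows, because $e_1$, $e_2$, and
$u\mapsto\lceil u/M\rceil$ are monotone and subadditive.

Now let $X\subseteq P_1\times P_2$ have first projection $Y$ and fibres
$X_a\subseteq P_2$ for $a\in Y$.  Then $\nabla X$ contains the pairwise
disjoint sets $\{a\}\times\nabla X_a$ and $\nabla Y\times Q_2$.  Since
$\#Y\ge\lceil\#X/M\rceil$ and $e_2$ is subadditive,
\[
  \#\nabla X\ge\sum_{a\in Y}e_2(\#X_a)+\#Q_2\cdot e_1(\#Y)\ge e(\#X)\;.
  \qedhere
\]
\end{proof}

The \emph{sum} of windows $(P_1,Q_1),\dots,(P_p,Q_p)$ is their disjoint
sum for $\le$ and their linear sum for $\sqsubseteq$.  Call $(P',Q')$ a
\emph{prefix} of $(P,Q)$ if some isomorphism from
$\tup{Q',\sqsubseteq}$ onto an initial segment $I$ of
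$\tup{Q,\sqsubseteq}$ maps $P'$ onto $I\cap P$.

\begin{lemma}\label{lem-sum}
Let $(P_1,Q_1),\dots,(P_p,Q_p)$ be extremal additive windows, where
$(P_j,Q_j)$ is a prefix of $(P_i,Q_i)$ whenever $i<j$.  Then their sum
is extremal.
\end{lemma}
\begin{proof}
Let $M_i=\#P_i$.  If $X$ has $u_i$ elements in $P_i$, then
$\#\nabla X\ge\sum_ie_i(u_i)$.  Suppose that $u_i>0$ and $u_j<M_j$ for
some $i<j$.  We show that moving $t=\min(u_i,M_j-u_j)$ units from $u_i$
to $u_j$ does not increase this sum.

Identify $Q_j$ with an initial segment of $Q_i$, and put $D=M_i-M_j$.
The $D$ greatest elements of $P_i$ lie above $Q_j$, and the remaining
ones form $P_j$.  Hence each element counted by the left side below is
also counted by the right side:
\[
  e_j(u_j+t)-e_j(u_j)\le e_i(D+u_j+t)-e_i(D+u_j)\;.
\]
It remains to bound the right side by $e_i(u_i)-e_i(u_i-t)$.  If
$t=u_i$, this is subadditivity.  If $t=M_j-u_j$, the right side is
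$e_i(M_i)-e_i(M_i-t)$, and the bound follows from
\[
  e_i(M_i)+e_i(u_i-t)=e_i(M_i+u_i-t)\le e_i(u_i)+e_i(M_i-t)\;.
\]
Each move increases $\sum_i iu_i$.  So we eventually reach a
distribution in which $u_i>0$ implies $u_j=M_j$ for all $j>i$.  This is
the distribution of $T_{\#X}$, for which $\sum_ie_i(u_i)=e(\#X)$.
\end{proof}

We extend $\sqsubseteq$ to $V_\beta$ by comparing the coefficients in the
balanced order at the largest exponent where they differ.  We extend it
to monomials lexicographically, and to $A_\tau$ as a linear sum.

\begin{proposition}\label{prop-extremal}
Let $\tau$ be a type whose exponents have norm at most $n$, and let
$m\ge n$.  The balls of radii $n$ and $m$ in $A_\tau$ form an extremal
window.
\end{proposition}
\begin{proof}
For one monomial $[\beta,k]$, the window is a finite lexicographic
product.  Its first factor is $([0,n]^k,[0,m]^k)$.  It then has one
factor for each $\xi<\beta$ with $N\xi\le m$, in decreasing order of
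$\xi$.  This factor is $([0,n]^{\delta(\xi)},[0,m]^{\delta(\xi)})$ if
$N\xi\le n$, and $([0,0]^{\delta(\xi)},[0,m]^{\delta(\xi)})$ otherwise.
By Lemmas~\ref{lem-cube} and~\ref{lem-lex}, the product is extremal and
additive.

To apply Lemma~\ref{lem-sum}, we check that for $\sqsubseteq$ the
monomial $[\beta',k']$ is $n$-isomorphic to an initial segment of
$[\beta,k]$, whenever $(\beta',k')\le_{\mathrm{lex}}(\beta,k)$ and
$N\beta'\le n$.  Prepending a zero identifies $\N^{k-1}$ with the
initial segment of $\N^k$ consisting of the vectors with label $0$.  This
settles the case $\beta'=\beta$.  If $\beta'<\beta$, it also makes
$[\beta',k']$ an initial segment of $[\beta',\delta(\beta')]$.  The
latter is $n$-isomorphic to $V_{\beta'+1}$, which is an initial segment
of $V_\beta=[\beta,0]$, and therefore of $[\beta,k]$.
\end{proof}

\subsection{A Length Function Theorem for Vector Ordinals}

\subsubsection*{Slabs}
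For $k\ge1$, let \emph{slab} $t$ of $\N^k$ be the set of vectors with
least label $t$.  The balanced order is the linear sum of the slabs
$0,1,2,\dots$  Write $O_{k,s}$ for the union of the slabs $t\ge s$, and
$O_{0,0}=\N^0$.  If $t=kq+r$ with $0\le r<k$, then slab $t$ is defined by
\begin{equation}\label{eq-slab}
  v_r=q\;,\qquad v_j>q\ \text{ for }j<r\;,\qquad
  v_j\ge q\ \text{ for }j>r\;.
\end{equation}
Deleting coordinate $r$ preserves the relative order of the other
labels.  It is therefore a $\sqsubseteq$-isomorphism from slab $t$ onto
\[
  O_{k-1,(k-1)q+r}=O_{k-1,\,t-\lfloor t/k\rfloor}\;.
\]
It is an $x$-isomorphism if $t\le kx$, and every vector of norm at most
$x$ lies in such a slab.

\subsubsection*{Fundamental Sequences}
A \emph{marked type} is a finite formal sum of triples $[\beta,k,s]$,
with $s=0$ if $k=0$.  It denotes the linear sum $W_\tau$ of the well
orders $O_{k,s}\lexp V_\beta$, ordered by $\sqsubseteq$.  We read a type
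as a marked type whose marks $s$ are all $0$, and we write $\mathbf 1$
for $[0,0,0]$.  A nonempty marked type that does not end with
$\mathbf 1$ is a \emph{limit}.  Its fundamental sequence is
\begin{align}
  \bigl(\tau+[\beta,k,s]\bigr)(x)&=\tau+\sum_{t=s}^{kx}
     \bigl[\beta,\,k-1,\,t-\lfloor t/k\rfloor\bigr]
     &&\text{if }k\ge1\;,\label{eq-fund1}\\
  \bigl(\tau+[\beta,0,0]\bigr)(x)&=\tau+
     \bigl[P_x(\beta),\,\delta(P_x(\beta)),\,0\bigr]
     &&\text{if }\beta>0\;,\label{eq-fund2}
\end{align}
where the sum is written from left to right by increasing $t$.  The
Cicho\'n functions are defined by the usual clauses
\begin{equation}\label{eq-cichon}
  g_0(x)=0\;,\qquad g_{\tau+\mathbf 1}(x)=1+g_\tau(g(x))\;,\qquad
  g_\lambda(x)=g_{\lambda(x)}(x)\;,
\end{equation}
with $0$ the empty sum.  Each clause decreases the multiset of the pairs
$(\beta,k)$, so the recursion is well founded.

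\begin{proposition}\label{prop-linear}
If all the exponents of a marked type $\tau$ have norm at most $x$, then
$L_{g,W_\tau}(x)=g_\tau(x)$.
\end{proposition}
\begin{proof}
We follow the recursion~\eqref{eq-cichon}.  The hypothesis on exponents
is preserved, by Fact~\ref{fact-ord}(1).  The empty sum is trivial.  The
order $W_{\tau+\mathbf 1}$ has a greatest element of norm $0$, whose
residual $W_\tau$ contains all the other residuals.  So
\eqref{eq-descent} gives the second clause.

For a limit $\lambda$, the order $W_{\lambda(x)}$ is $x$-isomorphic to an
initial segment of $W_\lambda$ that contains the ball of radius $x$.  For
\eqref{eq-fund1}, this is the decomposition into slabs.  For
\eqref{eq-fund2}, put $\beta'=P_x(\beta)$.  By Fact~\ref{fact-ord}(1),
$V_{\beta'+1}$ contains all the elements of $V_\beta$ of norm at most
$x$, and it is $x$-isomorphic to $[\beta',\delta(\beta')]$.  A
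$(g,x)$-controlled descending sequence starts in this initial segment
and stays there.  Hence $L_{g,W_\lambda}(x)=L_{g,W_{\lambda(x)}}(x)$.
\end{proof}

\begin{theorem}[Length Function Theorem for Vector Ordinals]
\label{th-main}
Let $\tau=[\beta_1,k_1]+\dots+[\beta_p,k_p]$ be a type and let
$x\ge\max_iN\beta_i$.  Then
\[
  L_{g,A_\tau}(x)=g_\tau(x)\;.
\]
The same holds for every partial order between that of $A_\tau$ and
$\sqsubseteq$, in particular for the linear sum of the monomials.  In
each case, a longest sequence is obtained by always choosing the
$\sqsubseteq$-greatest element that lies $\sqsubseteq$-below the
previous ones and respects the control.
\end{theorem}
\begin{proof}
By Propositions~\ref{prop-extremal}, \ref{prop-transfer},
and~\ref{prop-linear}, we have
$L_{g,A_\tau}(x)=L_{g,W_\tau}(x)=g_\tau(x)$.  Enlarging an order can only
shorten its longest bad sequences, so the intermediate orders have the
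same length.  The greedy sequence is the one built in the proof of
Proposition~\ref{prop-transfer}.
\end{proof}

\subsubsection*{Ordinals}
Take $\delta=1$ and $\tau=[\beta_1,0]+\dots+[\beta_p,0]$.  The linear
sum of the monomials is $x$-isomorphic to
$\alpha=\omega^{\beta_1}+\dots+\omega^{\beta_p}$ as soon as
$x\ge N\alpha$.  Rules \eqref{eq-fund2} and \eqref{eq-fund1} together
replace $[\beta,0,0]$ by $x+1$ copies of $[P_x(\beta),0,0]$, so
$g_\tau=g_\alpha$ by~\eqref{eq-step}.  Thus \eqref{eq-schmitz} is a
special case of Theorem~\ref{th-main}.

\subsubsection*{Dickson's Lemma}
Taking all the exponents to be $0$ yields the following.

\begin{corollary}\label{cor-exact}
For all $d_1\ge\dots\ge d_p$ and all $x$, the length function of the
disjoint sum of $\N^{d_1},\dots,\N^{d_p}$ is
$g_{[0,d_1,0]+\dots+[0,d_p,0]}(x)$.  In particular,
$L_{g,\N^d}(x)=g_{[0,d,0]}(x)$.
\end{corollary}

For example, $[0,2,0](1)=[0,1,0]+[0,1,1]+[0,1,1]$.  With $g(x)=x+2$, the
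three summands contribute $1$, $3$, and $10$ steps, from right to left.
The sequence of length $14$ exhibited in~\cite[Remark~6.2]{ffss} is
therefore optimal.

With $H(x)=x+1$, slab $t$ of $\N^2$ takes the current bound $y$ on the
norms to $2y+1-\lceil t/2\rceil$.  The final bound is then
$2^{2x+1}x+\sum_{t=0}^{2x}2^t(1-\lceil t/2\rceil)$, and summing gives
\[
  L_{H,\N^2}(x)=\frac{8\cdot4^x-5}{3}-x\;.
\]
The lexicographic order only achieves $(2^{x+1}-1)(x+1)$.  In dimension
three, starting from $x=1$, the slabs $3$, $2$, and $1$ take the bound
to $2$, $10$, and $1398100$.  Hence
$L_{H,\N^3}(1)=\frac83\,(4^{1398100}-1)$.

\section{Words over Two Letters}\label{sec-words}

Proposition~\ref{prop-transfer} also applies to $\Sigma^*$ for
$\Sigma=\{0,1\}$, ordered by subword embedding and normed by length.
Order the words $0^{i_0}10^{i_1}\cdots10^{i_k}$ by comparing the tuples
$(k,i_0,\dots,i_k)$ lexicographically.  This is a linearisation
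$\sqsubseteq$ of the subword ordering, in which $w0$ is the immediate
successor of $w$.  On each $\Sigma^i$ it is the \emph{simplicial order}:
words with fewer $1$s come first, and ties go to the word with a $1$ at
the first difference.  Let $\Delta C$ be the set of words obtained by
deleting one letter from a word of $C$.

\begin{fact}[Danh and Daykin~\cite{dd};
see also {\cite[Theorem~2]{raty}}]\label{fact-dd}
If $C\subseteq\Sigma^i$, and $I$ is the initial segment of the
simplicial order on $\Sigma^i$ with $\#I=\#C$, then
$\#\Delta C\ge\#\Delta I$.
\end{fact}

\begin{lemma}\label{lem-words}
For all $n\le m$, the window $(\Sigma^{\le n},\Sigma^{\le m})$ is
extremal.
\end{lemma}
\begin{proof}
Let $\emptyset\ne X\subseteq\Sigma^{\le n}$, and let $w$ be the least
element of $T_{\#X}$.  Let $C$ be the set of words with no subword in
$X$, let $D=\{v\mid v\sqsubset w\}$, and let $I=D\cup w0^*$.  Then $C$
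is closed under deletions, and $I$ is an initial segment of
$\sqsubseteq$ that is closed under appending $0$.  Subscripts will
denote restriction to a given length.  It suffices to prove that
$\#C_j\le\#D_j$ for all $j>n$, since taking complements and summing over
$n<j\le m$ then gives $\#\nabla X\ge e(\#X)$.

Suppose that $\#C_j>\#D_j$ for some $j>n$, so that $\#C_j\ge\#I_j$.
Whenever $i\ge1$ and $\#C_i\ge\#I_i$, Fact~\ref{fact-dd} gives
\[
  \#C_{i-1}\ge\#\Delta C_i\ge\#\Delta I_i\ge\#I_{i-1}\;.
\]
So $C$ has at least as many words in $\Sigma^{\le n}$ as $I$.  As
$w\in I$, that is more than $\#\Sigma^{\le n}-\#X$ words.  This is
impossible, because $C$ is disjoint from $X$.
\end{proof}

Consider formal sums of symbols $\tup{k,s}$.  Let
$\tup{0,s}=\mathbf 1$ and, for $k\ge1$,
\[
  \bigl(\tau+\tup{k,s}\bigr)(x)=\tau+\sum_{t=s}^x\tup{k-1,t}\;.
\]
Define $g_\tau$ by~\eqref{eq-cichon} as before.

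\begin{theorem}[Length Function Theorem for Binary Words]
\label{th-words}
For all $x$,
\[
  L_{g,\{0,1\}^*}(x)=g_{\tup{1,0}+\tup{2,1}+\dots+\tup{x+1,x}}(x)\;.
\]
\end{theorem}
\begin{proof}
By Lemma~\ref{lem-words} and Proposition~\ref{prop-transfer}, we may
replace the subword ordering by $\sqsubseteq$.  Let $\tup{k,s}$ denote
$\N^k$ with the lexicographic order and the norm $s+\sum_jv_j$.  The
words with $k$ letters $1$ form a copy of $\tup{k+1,k}$, and those with
$k\le x$ form an initial segment containing the ball of radius $x$.  In
$\tup{k,s}$, the vectors with first entry $t-s$ form a copy of
$\tup{k-1,t}$, and those with $t\le x$ again form such an initial
segment.  Every point $\tup{0,t}$ produced in this way has norm at most
the current argument.  The induction in the proof of
Proposition~\ref{prop-linear} now applies unchanged.
\end{proof}

For instance, $L_{H,\{0,1\}^*}(2)=27$, which is attained by
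\[
  11,\ \ 001,\ \ 0100,\ 010,\ 01,\ \ 10^6,\dots,10,\ 1,\ \
  0^{14},\dots,0,\ \varepsilon\;.
\]

\section{Products of Ordinals}\label{sec-products}

A disjunctive termination argument with ranking functions into
$\alpha_1,\dots,\alpha_d$ produces bad sequences over
$\alpha_1\times\dots\times\alpha_d$.  The maximal order type of this wpo
is $\alpha_1\otimes\dots\otimes\alpha_d$~\cite{djp}.  We now compare its
length function with the standard Cicho\'n hierarchy.  In this section
we fix $d\ge1$ and assume that \emph{$g(x)>x$ for all $x\ge1$}.

\subsection{Boxes}

A \emph{box} is a product $\omega^{b_1}\times\dots\times\omega^{b_d}$.
Its \emph{rank} is $\omega^b$ for $b=b_1\oplus\dots\oplus b_d$, and it
is \emph{$x$-small} if $Nb_i\le x$ for all $i$.  The rank of a finite
disjoint sum of boxes is the natural sum of their ranks.

An ordinal $\omega^{c_1}+\dots+\omega^{c_p}$ with $c_1\ge\dots\ge c_p$
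splits into consecutive intervals of order types
$\omega^{c_1},\dots,\omega^{c_p}$.  Accordingly, a product of $d$
ordinals of norm at most $x$ splits into \emph{cells}, each
$x$-isomorphic to an $x$-small box.  The product reflects into the
disjoint sum of these boxes, whose rank is the natural product of the
ordinals.  The same reflection exists when some of the factors are
powers $\omega^{b}$ with $Nb\le x$, which are left unsplit.

\begin{lemma}\label{lem-lower}
If $x\ge\max_iN\alpha_i$ and $\alpha=\alpha_1\otimes\dots\otimes\alpha_d$,
then $L_{g,\alpha_1\times\dots\times\alpha_d}(x)\ge g_\alpha(x)$.
\end{lemma}
\begin{proof}
We first show by induction on $b$ that an $x$-small box of rank
$\omega^b$ has a $(g,x)$-controlled bad sequence of length
$g_{\omega^b}(x)$.  For $b=0$ the box is one point.  Otherwise choose
$i$ such that the last term of $b$ occurs in $b_i$, and put
$b'_i=P_x(b_i)$.  Then $Nb'_i\le x$, and
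$P_x(b)=b'_i\oplus\bigoplus_{j\ne i}b_j$.  For $h=x,\dots,0$ in turn,
restrict coordinate $i$ to the interval from $\omega^{b'_i}\cdot h$
inclusive to $\omega^{b'_i}\cdot(h+1)$ exclusive.  Each restriction is
$x$-isomorphic to an $x$-small box of rank $\omega^{P_x(b)}$.
Concatenate the sequences given by the induction hypothesis, each
started at the current bound on the norms.  The result is bad, and has
length $g_{\omega^b}(x)$ by \eqref{eq-comp} and~\eqref{eq-step}.

For the whole product, index the cells by tuples of interval numbers.
List them by increasing rank, breaking ties by decreasing sum of
indices.  If an element of a cell is below an element of another cell,
then the second cell has componentwise larger or equal indices.  It thus
has no larger rank and a larger index sum, so it is listed first.
Concatenating the sequences for the cells therefore gives a bad
sequence, of length $g_\alpha(x)$ by~\eqref{eq-comp}.
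\end{proof}

\subsection{An Exchange Inequality}

Split each ordinal as $\alpha=\alpha^++\alpha^-$, where $\alpha^-<\omega^2$
and all the exponents of $\alpha^+$ are at least $2$.  Let
$\varphi(x)=dx+d-1$, and define the monotone functions
\[
  \Lambda_\alpha(x)=g_{\alpha^-}(x)
     +g_{\alpha^+}\bigl(\varphi(g^{\alpha^-}(x))\bigr)\;.
\]
For $z\ge1$ we have $g^\omega(z)=g^{z+1}(z)\ge2z+1$, and so
\begin{equation}\label{eq-double}
  g^{\omega\cdot(d-1)}(z)\ge2^{d-1}(z+1)-1\ge\varphi(z)\;.
\end{equation}
Together with \eqref{eq-comp}, this gives, for $x\ge1$,
\begin{equation}\label{eq-Lambda}
  \Lambda_\alpha(x)\le g_{\alpha\oplus\omega\cdot(d-1)}(x)\;.
\end{equation}

The next lemma lets us reduce any term of a natural sum, even to an
ordinal whose norm is $d$ times too large.  Without this factor,
inequalities of the same kind underlie the partition theorems of
Bigorajska and Kotlarski~\cite{bk} and of Le Hou\'erou and
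Patey~\cite{lhp}.

\begin{lemma}\label{lem-exchange}
Let $x\ge1$, and let all the exponents of $\gamma\oplus\omega^b$ have
norm at most $dx$.  Let $\rho<\omega^b$ with $N\rho\le dx$, and with
$\rho\le x$ if $b=1$.  Then
\[
  1+\Lambda_{\gamma\oplus\rho}(g(x))\le\Lambda_{\gamma\oplus\omega^b}(x)\;.
\]
\end{lemma}
\begin{proof}
Assume first that $b$ is the least exponent of $\gamma\oplus\omega^b$,
so that both natural sums are ordinary sums.  If $b=0$, the two sides
are equal.  If $b=1$, the right side is $1+\Lambda_{\gamma+x}(g(x))$,
and $\Lambda_{\gamma+j}(z)=j+\Lambda_\gamma(g^j(z))$ increases with
$j\in\N$.

If $b\ge2$, put $y=\varphi(x)$ and $\eta=P_y(\omega^b)$.  By
Fact~\ref{fact-ord}(1), $\eta^-=\omega\cdot y+y$ and $\rho\le\eta$,
hence $\rho^+\le\eta^+$.  The ordinal
$\theta=\omega\cdot(d-1)+\rho^-$ has norm at most $y$, and
$\theta\le\eta^-$.  Let $z=g^{\rho^-}(g(x))$ and $z'=g^{\eta^-}(g(y))$.
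Fact~\ref{fact-ord} and \eqref{eq-double} give
\[
  z'\ge g^\theta(g(x))=g^{\omega\cdot(d-1)}(z)\ge\varphi(z)\;.
\]
As $N\rho\le y\le z'$, Fact~\ref{fact-ord} and \eqref{eq-comp} now yield
\begin{align*}
  \Lambda_{\gamma+\omega^b}(x)=g_{\gamma+\omega^b}(y)
  &=1+g_{\eta^-}(g(y))+g_{\gamma+\eta^+}(z')\\
  &\ge1+g_{\rho^-}(g(x))+g_{\gamma+\rho^+}(\varphi(z))
   =1+\Lambda_{\gamma+\rho}(g(x))\;.
\end{align*}

The general case goes by induction on the number of terms of $\gamma$,
for all $x$ and $\rho$.  We may assume that $\gamma=\gamma_0+\omega^c$
with $c<b$ its least exponent.  The first case, applied to the term
$\omega^c$ with $0$ in place of $\rho$, gives
\[
  \Lambda_{\gamma\oplus\omega^b}(x)\ge
  1+\Lambda_{\gamma_0\oplus\omega^b}(g(x))\;.
\]
The ordinal $\rho\oplus\omega^c$ is below $\omega^b$ and has norm at
most $dx+1\le d\,g(x)$.  If $b=1$, it equals $\rho+1\le g(x)$.  So the
induction hypothesis applies at $g(x)$, and
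\[
  \Lambda_{\gamma_0\oplus\omega^b}(g(x))\ge
  1+\Lambda_{\gamma\oplus\rho}(g(g(x)))\ge
  \Lambda_{\gamma\oplus\rho}(g(x))\;.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop-boxes}
If $x\ge1$ and $A$ is a disjoint sum of $x$-small boxes with rank
$\alpha$, then $L_{g,A}(x)\le\Lambda_\alpha(x)$.
\end{proposition}
\begin{proof}
We argue by induction on $\alpha$, the empty sum being trivial.  Let $v$
have norm at most $x$ and lie in the summand
$B=\omega^{b_1}\times\dots\times\omega^{b_d}$ of rank $\omega^b$.  Write
$\alpha=\gamma\oplus\omega^b$.  Each $w\in B/v$ has $w_i<v_i$ for some
$i$.  Hence $B/v$ reflects into the disjoint sum of the $d$ products
obtained from $B$ by replacing one factor $\omega^{b_i}$ with $v_i$.  It
thus reflects into a sum of $x$-small boxes of rank
\[
  \rho=\bigoplus_{i=1}^d\Bigl(v_i\otimes\bigotimes_{j\ne i}\omega^{b_j}\Bigr)
  <\omega^b\;.
\]
Each of these $d$ summands has coefficients at most $x$.  Each exponent
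of $\rho$ or of $\alpha$ is a natural sum of $d$ ordinals of norm at
most $x$.  So $N\rho\le dx$, and the exponents of $\alpha$ have norm at
most $dx$.  If $b=1$, then only one $v_i$ can be nonzero, and
$\rho=v_i\le x$.  The induction hypothesis and
Lemma~\ref{lem-exchange} give
\[
  1+L_{g,A/v}(g(x))\le1+\Lambda_{\gamma\oplus\rho}(g(x))\le
  \Lambda_\alpha(x)\;,
\]
and we conclude by~\eqref{eq-descent}.
\end{proof}

\begin{theorem}[Length Function Theorem for Products]\label{th-prod}
Let $0<\alpha_1,\dots,\alpha_d<\varepsilon_0$, let
$\alpha=\alpha_1\otimes\dots\otimes\alpha_d$, and let
$x\ge\max_iN\alpha_i$.  Then
\[
  g_\alpha(x)\le L_{g,\alpha_1\times\dots\times\alpha_d}(x)\le
  g_{\alpha\oplus\omega\cdot(d-1)}(x)\;.
\]
If at least two of the $\alpha_i$ are limits, the length is also at most
$g_\alpha(dx+d-1)$.
\end{theorem}
\begin{proof}
The lower bound is Lemma~\ref{lem-lower}.  The product reflects into a
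sum of $x$-small boxes of rank $\alpha$, so its length is at most
$\Lambda_\alpha(x)$ by Proposition~\ref{prop-boxes}, and we
apply~\eqref{eq-Lambda}.  If two factors are limits, then $\alpha^-=0$
and $\Lambda_\alpha(x)=g_\alpha(\varphi(x))$.
\end{proof}

\subsection{Product vs.\ Lexicographic Orderings}

The standard estimate for Dickson's Lemma is
$L_{g,\N^d}(x)\le h_{\omega^d}(dx)$ with $h(x)=d\cdot g(x)$;
see~\cite[Chapter~2]{aawqo} and~\cite[Fact~5.1]{schmitz}.  We can remove
the factor $d$ from the generative function.  In the argument, it cannot
be replaced by any smaller constant, whatever $g$ is.

\begin{corollary}\label{cor-dickson}
For $d\ge2$ and $x\ge1$,
\[
  g_{\omega^d}\bigl(dx-\lceil\log_2(dx+1)\rceil\bigr)\le
  L_{g,\N^d}(x)\le g_{\omega^d}(dx)\;.
\]
\end{corollary}
\begin{proof}
As in Proposition~\ref{prop-boxes}, the residual of $\N^d$ in a vector
of norm at most $x$ reflects into a sum of $x$-small boxes of rank
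$\rho=\omega^{d-1}\cdot c$ with $c\le dx$.  If $d=2$, then
$\Lambda_\rho=g_\rho$, and we put $\theta=\rho$.  If $d\ge3$, we put
$\theta=\rho+\omega\cdot(d-1)$ and use~\eqref{eq-Lambda}.  In both cases
$1+\Lambda_\rho(g(x))\le g_{\theta+1}(x)$, where $\theta+1<\omega^d$ has
norm at most $dx$.  The upper bound follows from \eqref{eq-descent} and
Fact~\ref{fact-ord}.

For the lower bound, let $j=\lceil\log_2(dx+1)\rceil$ and $m=dx-j\ge0$.
For $t=dq+r\le dx$ with $0\le r<d$, and for $v\in\N^{d-1}$, let
$\sigma(t,v)$ be obtained by adding $x$ to each entry of $v$ and
inserting $q$ at position $r$.  By \eqref{eq-slab} this vector lies in
slab $t$, and its norm is at most $x+|v|$.  Thus $\sigma$ maps
lexicographically descending sequences of pairs $(t,v)$ to bad
sequences.

For $i=0,\dots,j-1$, take the $2^i$ pairs $(dx-i,(c,0,\dots,0))$ with
$c=2^i-1,\dots,0$.  The $i$th group starts at time $2^i-1$, and its
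images have norm at most $x+2^i-1\le g^{2^i-1}(x)$.  This takes
$2^j-1\ge dx$ steps in all.  Continue with the coefficient vectors of
the ordinals $\beta_0=P_m(\omega^d)$ and
$\beta_{i+1}=P_{g^{i+1}(m)}(\beta_i)$, down to $0$.  There are
$g_{\omega^d}(m)$ of them, their first entries are at most $m$, and the
$i$th has entries at most $g^i(m)$.  Its image under $\sigma$ therefore
has norm at most
\[
  x+g^i(dx)\le g^{i+x}(dx)\le g^{i+dx}(x)\;,
\]
so the whole sequence is $(g,x)$-controlled.
\end{proof}

\section{Concluding Remarks}

The gain from these theorems is one of precision: they leave the known
fast-growing complexity classes for Dickson's and Higman's Lemmas as
they are.  They also bear on the question that closes~\cite{schmitz},
which asks when the length function is governed by a Cicho\'n function
indexed by the maximal order type.  Theorem~\ref{th-prod} confirms this
for all finite products of ordinals below $\varepsilon_0$, with $g$
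itself as generative function, up to a change in the argument or a term
below $\omega^2$ in the index.  Proposition~\ref{prop-transfer} gives a
general condition under which a wpo is exactly as long as one of its
linearisations.  We do not have a characterisation.

That condition does fail for some products.  Consider the balls of radii
$1$ and $2$ in $\omega^2\times\omega$.  An upward closed subset $X$ of
the smaller ball is determined by the numbers $p\ge q$ of its elements
with second component $1$ and $0$.  A direct count gives
\[
\begin{array}{c|cc|cc|cc}
  (p,q)&(3,0)&(2,1)&(4,0)&(3,1)&(4,1)&(3,2)\\\hline
  \#\nabla X&13&14&14&17&18&17
\end{array}
\]
In an extremal window the nested sets $T_u$ minimise $\#\nabla$.  This
would force $T_3=(3,0)$, then $T_4=(4,0)$, then $T_5=(4,1)$, and the
last set is not optimal.  Similarly, Leck~\cite{leck} proved that
Fact~\ref{fact-dd} has no analogue over three or more letters.  Exact
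formulas for arbitrary products of ordinals and for larger alphabets
remain open.

\end{document}
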